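\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\kd}{\mathcal{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title{The Prym lattice of an arbitrary line on an arbitrary cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex cubic hypersurface of dimension $n\geq3$, with any singularities, and let $L\subset X$ be any line. We identify $H^n(X,\ZZ)$, together with its mixed Hodge structure and its intersection form, with the anti-invariant cohomology of the scheme $F_L$ of lines meeting $L$. This extends a theorem of Huybrechts on the primitive cohomology of a smooth cubic fourfold with a generic line. For every smooth cubic fourfold we also prove that a generic line is determined, up to automorphisms, by the canonically polarized Hodge structure of $F_L$ and its involution.
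\end{abstract}

\maketitle

Projection from a line $L$ turns a cubic hypersurface $X\subset\PP^{n+1}$ over $\CC$ into a conic fibration over $\PP^{n-1}$. The components of the singular conics are the lines meeting $L$, and they form a double cover $F_L$ of the discriminant quintic. For a smooth cubic threefold, the Prym variety of this cover is the intermediate Jacobian. This is due to Mumford \cite[App.\ C]{CG} for a generic line and to Beauville \cite{Be} in general.

For a smooth cubic fourfold and a generic line, Huybrechts \cite[Thm.\ 0.2]{Hu}, refining work of Izadi \cite{Iz} and Shen \cite{Sh1,Sh2}, established a Hodge isometry
\begin{equation}\label{eq:Huy}
(H^4(X,\ZZ)_{\rm pr}(1),-(~.~))\simeq (H^2(F_L,\ZZ)^-_{\rm pr},\tfrac12(~.~)).
\end{equation}
He suggested that the full lattices should be isometric as well \cite[Rem.\ 3.2]{Hu}. We show that they are, in every dimension and without any hypothesis on $X$ or $L$.

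\subsection{} Let $F_L$ be the scheme of pairs $(\Pi,L')$, where $\Pi\supset L$ is a plane and $L'$ is a line in the conic residual to $L$ in $X\cap\Pi$. If $\Pi\subset X$, all lines in $\Pi$ are allowed. For a generic line on a smooth cubic fourfold this is the surface in (\ref{eq:Huy}). We write $h$ for the hyperplane class of $X$, $g$ for the Pl\"ucker class, and $t$ for the hyperplane class of the space $\PP^{n-1}$ of planes containing $L$.

If no plane of $X$ contains $L$, exchanging the components of the singular conics defines an involution $\iota$ of $F_L$. Otherwise, and this always happens for $n\geq7$, the exchange is not defined everywhere. It still induces an involution $\iota^*$ of cohomology and of Chow groups, see Section \ref{sec:univ}, and we denote the $(-1)$-eigenspace by a minus sign. The intersection form on $H^{n-2}(F_L,\ZZ)$ is evaluated on the fundamental cycle if $\dim F_L=n-2$, which holds whenever $X$ is smooth, and on the virtual fundamental class otherwise.

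\begin{thm}\label{thm:main}
Let $X\subset\PP^{n+1}$, $n\geq3$, be any cubic hypersurface and let $L\subset X$ be any line. Then there is an isomorphism of integral mixed Hodge structures
$$\Theta\colon H^n(X,\ZZ)(1)\xrightarrow{\ \sim\ } H^{n-2}(F_L,\ZZ)^-\quad\text{with}\quad(\Theta\alpha.\Theta\beta)=-2\,(\alpha.\beta).$$
For odd $n$ it is the Fano correspondence $\Phi$. For $n=2m$ it is
$$\Theta(\alpha)=\Phi(\alpha)-(\alpha.h^m)\,(g-t)\,t^{m-2}.$$
\end{thm}

The cubic may be singular, reducible or non-reduced, and $L$ may meet its singular locus. For smooth fourfolds we obtain the following.

\begin{cor}\label{cor:four}
Let $X,X'$ be smooth cubic fourfolds and let $L\subset X$, $L'\subset X'$ be arbitrary lines.

\noindent{\rm (i)} There is a Hodge isometry
$$(H^4(X,\ZZ)(1),-(~.~))\simeq(H^2(F_L,\ZZ)^-,\tfrac12(~.~)),\qquad h^2\mapsto 3t-2g,$$
which restricts to an isometry {\rm(\ref{eq:Huy})}. In particular, the right hand side is the odd unimodular lattice ${\rm I}_{2,21}$.

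\noindent{\rm (ii)} One has $X\simeq X'$ if and only if $H^2(F_L,\ZZ)^-$ and $H^2(F_{L'},\ZZ)^-$ are Hodge isometric.
\end{cor}

\subsection{} Thus the anti-invariant cohomology does not see the line. The whole of $H^2(F_L,\ZZ)$ does, even on special cubics. The next result strengthens the Torelli statement \cite[Cor.\ 0.3]{Hu}, which recovers $X$ only.

\begin{thm}\label{thm:Torelli}
Let $X$ be any smooth cubic fourfold. There is a dense Zariski open subset of its Fano variety $F(X)$ whose points $L$ have the following property. Let $L'$ be a line on a smooth cubic fourfold $X'$ with $F_{L'}$ smooth. Then $(X,L)\simeq(X',L')$ if and only if there is a Hodge isometry
$$H^2(F_L,\ZZ)\simeq H^2(F_{L'},\ZZ)$$
respecting the involutions and the canonical classes.
\end{thm}

We do not know whether this holds for all $L$ with $F_L$ smooth. For those lines our argument only gives finiteness. On the other hand, the comparison of Chow groups in \cite{Sh1} and \cite[Thm.\ 0.4]{Hu} extends to all lines.

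\begin{thm}\label{thm:Chow}
Let $X$ be a smooth cubic of dimension $n\geq3$ and let $L\subset X$ be any line. The kernel and the cokernel of the cylinder map
$\CH_{k-1}(F_L)^-_{\rm hom}\to\CH_k(X)_{\rm hom}$
are killed by two. For $n=4$ and $k=1$ the map is an isomorphism.
\end{thm}

\subsection{} Section \ref{sec:top} proves a Lefschetz theorem for $F_L$ and shows that the image of $\Phi$ is saturated. This is the key point. It replaces the discriminant and deformation arguments of \cite{Hu}, and it uses no smoothness. In Section \ref{sec:iso} we construct $\iota^*$ and prove Theorem \ref{thm:main} and Corollary \ref{cor:four}. Theorems \ref{thm:Torelli} and \ref{thm:Chow} are proved in Sections \ref{sec:Tor} and \ref{sec:Chow}.

\subsection{} The closest earlier results are the following. Izadi \cite[Thm.\ 3]{Iz} treats smooth cubics of any dimension with a generic line. She introduces the scheme $F_L$ and presents $H^n(X,\ZZ)_{\rm pr}$ as a quotient of the primitive cohomology of a blow-up of it. See \cite[Sec.\ 3.3]{Hu} for a discussion of a gap concerning integral coefficients. Shen \cite{Sh2} gives a Prym--Tjurin construction using the lines that meet a rational curve. Conic bundles over threefolds with a smooth surface of lines are studied in \cite{Sh1} and \cite{BFK}. For a generic line on a smooth fourfold, the unimodularity in Corollary \ref{cor:four} can also be extracted from \cite[Sec.\ 3]{Sh1}. Prym varieties of mildly singular cubic threefolds appear in \cite{CML}.

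Relations like those of Lemma \ref{lem:rel} go back to \cite{Be} and occur in \cite{Iz,NS,Sh1,BFK}. Passing from the complement of a zero locus to an affine bundle over it is the device used to prove Sommese's Lefschetz theorem in \cite[Sec.\ 7.1]{La}.

\section{The topology of the scheme of incident lines}\label{sec:top}

Homology and cohomology have integral coefficients, and projective bundles parametrize lines.

\subsection{} Write $L=\PP(W)\subset\PP(V)=\PP^{n+1}$ and $B=\PP(V/W)\simeq\PP^{n-1}$. The planes containing $L$ are the fibres of
$$P:=\PP(\ke)={\rm Bl}_L(\PP^{n+1})\to B,\qquad \ke\simeq\ko^{\oplus2}\oplus\ko(-1).$$
Choose coordinates $x_0,x_1,y_1,\dots,y_n$ with $L=\{y=0\}$, and put $x_2=1$. The equation of $X$ takes the form
$$f=\sum\nolimits_{i,j=0}^2Q_{ij}(y)\,x_ix_j.$$
The symmetric matrix $Q$ is a non-zero section of the ample bundle
$$S^2\ke^*(1)\simeq\ko(1)^{\oplus3}\oplus\ko(2)^{\oplus2}\oplus\ko(3).$$
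It defines a divisor $Y\subset P$ of class $2h+t$, with projections $\tau\colon Y\to X$ and $\phi\colon Y\to B$. We put $D_L=\{\det Q=0\}\subset B$.

Let $G={\rm Gr}(2,\ke)$, with tautological subbundle $\ks$ and $g={\rm c}_1(\ks^*)$. Then $F_L\subset G$ is the zero scheme of $Q|_\ks$, and $\pi\colon F_L\to B$ denotes the projection. Both $P$ and $G$ have dimension $n+1$. The flag bundle ${\rm Fl}\subset P\times_BG$ has two $\PP^1$-bundle structures $q\colon{\rm Fl}\to P$ and $p\colon{\rm Fl}\to G$, and $q(p^{-1}F_L)\subset Y$. Hence $\Phi=p_*q^*$ maps the long exact cohomology sequence of $(P,Y)$ to that of $(G,F_L)$, lowering degrees by two. For classes on $X$ we abbreviate $\Phi\circ\tau^*$ to $\Phi$.

\subsection{}\label{sec:smooth} In this subsection only, assume that $X$ is smooth, so that $Y={\rm Bl}_L(X)$ is smooth. Let $K$ be the kernel of $Q$ at $y\in B$. Near $y$, the form $Q$ is the orthogonal sum of a non-degenerate form and a family $Q'\colon(B,y)\to(S^2K^*,0)$. The smoothness of $Y$ along $\PP(K)$ says that
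\begin{equation}\label{eq:bpf}
\text{the image of $d_yQ'$ has no base point on $\PP(K)$.}
\end{equation}
In particular, $d_yQ'$ has rank at least $\dim K$, so the locus of corank $r$ has codimension at least $r$. For $r=1,2,3$ the fibres of $\pi$ have dimension $0,0,2$. As $F_L$ is locally cut out by three equations, it is a local complete intersection of pure dimension $n-2$.

\subsection{} We return to an arbitrary cubic.

\begin{prop}\label{prop:Lef}
{\rm (i)} The restriction $H^i(G)\to H^i(F_L)$ is bijective for $i<n-2$. For $i=n-2$ it is injective with torsion free cokernel.

\noindent{\rm (ii)} The map $\Phi\colon H^n(Y)\to H^{n-2}(F_L)$ has kernel $\phi^*H^n(B)$ and torsion free cokernel.
\end{prop}

\begin{proof}
Let $A\subset\PP(S^2\ke)$ be the set of tensors $v\cdot w$ of rank at most two with $Q(v,w)\neq0$. Since $S^2\ke^*(1)$ is ample, $A$ is affine. Its dimension is $n+3$. The squares $v^2$ form a closed subvariety $\Sigma\simeq P\setminus Y$ of dimension $n+1$.

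Let $\tilde A\subset\PP(S^2\ks)$ be the pre-image of $A$. It is an $\mathbb A^2$-bundle over $G\setminus F_L$. The proper map $\tilde A\to A$ is an isomorphism over $A\setminus\Sigma$, and the pre-image of $\Sigma$ is the $\PP^1$-bundle $\tilde\Sigma=q^{-1}(\Sigma)$.

An affine variety of dimension $d$, smooth or not, has the homotopy type of a CW complex of dimension at most $d$, see \cite{Ham}. Therefore, for $i\geq n+3$,
$$H_i(\tilde A,\tilde\Sigma)\simeq H_i(A,\Sigma)\simeq H_i(A)\quad\text{and}\quad H_i(\tilde\Sigma)\simeq H_{i-2}(\Sigma).$$
These groups are free for $i=n+3$ and zero for $i>n+3$. The sequence of the pair $(\tilde A,\tilde\Sigma)$ gives $H_i(G\setminus F_L)=0$ for $i>n+3$, and an exact sequence
$$0\to H_{n+1}(P\setminus Y)\to H_{n+3}(G\setminus F_L)\to H_{n+3}(A).$$
The first map takes the pre-image of a cycle under $q$ and pushes it forward by $p$. By Lefschetz duality on $P$ and $G$, this means that $H^i(G,F_L)=0$ for $i\leq n-2$, that $H^{n-1}(G,F_L)$ is free, and that
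\begin{equation}\label{eq:rel}
\Phi\colon H^{n+1}(P,Y)\to H^{n-1}(G,F_L)
\end{equation}
is injective with torsion free cokernel. The first two facts prove (i).

Next, $H^n(P,Y)\simeq H_{n+2}(\Sigma)=0$, and $H^{n+1}(P)$ is free. So $H^n(P)$ injects into $H^n(Y)$, and the quotient is a saturated subgroup of $H^{n+1}(P,Y)$. By (\ref{eq:rel}), the map
$$\Phi\colon H^n(Y)/H^n(P)\to H^{n-2}(F_L)/H^{n-2}(G)$$
is injective with torsion free cokernel. Over $H^*(B)$, the modules $H^*(P)$ and $H^*(G)$ have bases $1,h,h^2$ and $1,g,g^2$, and
$$\Phi(1)=0,\qquad\Phi(h)=1,\qquad\Phi(h^2)=g.$$
Thus $\Phi\colon H^n(P)\to H^{n-2}(G)$ has kernel $H^n(B)$ and free cokernel. The snake lemma gives (ii).
\end{proof}

For $n=4$, part (i) shows that $F_L$ is always connected with $H_1(F_L,\ZZ)=0$. This gives a topological explanation for the regularity of the surfaces in \cite[Thm.\ 0.1]{Hu}.

\section{The involution and the Hodge isometry}\label{sec:iso}

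\subsection{}\label{sec:univ} Let $\bB$ be the total space of $S^2\ke^*(1)$, so that $Q$ is a closed embedding $B\to\bB$. The tautological quadratic form defines the universal conic $\phi\colon\bY\to\bB$, its scheme of lines $\pi\colon\bF\to\bB$, and the universal line $\bL\subset\bY\times_\bB\bF$. These are vector bundles over $P$, $G$ and ${\rm Fl}$, and hence smooth. The base changes of $\bY$ and $\bF$ along $Q$ are $Y$ and $F_L$.

Here and in Lemma \ref{lem:rel}, dimensions are counted relative to $B$. Then $\bY,\bF,\bL$ have dimensions $7,5,6$. The strata of $\bB$ of rank $3,2,1,0$ have dimensions $6,5,3,0$.

Let $M,M'$ be smooth and projective over $\bB$. A correspondence from $M$ to $M'$ is a class $\Gamma\in\CH_*(M\times_\bB M')$, and correspondences are composed by means of refined intersection products \cite{Fu}, \cite[Sec.\ 2]{CH}. For a classically open $U\subset\bB$, the formula $\alpha\mapsto{\rm pr}_{2*}({\rm pr}_1^*\alpha\cap\Gamma)$ and Poincar\'e duality define a map $H^*(M_U)\to H^*(M'_U)$, compatible with restriction and composition. Put $M_B=M\times_\bB B$. By proper base change, the limit over all neighbourhoods $U$ of $Q(B)$ is a map
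$$\Gamma\colon H^*(M_B)\to H^*(M'_B).$$
Correspondences also act on $\CH_*(M_B)$, which is the group of correspondences from $B$ to $M$, and compatibly on $H_*(M_B)$.

We integrate over $M_B$ against the virtual class $Q^![M]$, which is the fundamental cycle if $M_B$ has the expected dimension. Equivalently, we multiply by the Thom class of $Q(B)$ in $H^*_c(U)$ and integrate over $M_U$. By the projection formula, transposed correspondences are adjoint for the resulting pairings.

The class of $\bL$ is a correspondence from $\bY$ to $\bF$ which induces the map $\Phi$ above. Its transpose $\Psi$ is the cylinder map. Outside the zero section of $\bB$, exchanging the two linear factors of a form is a regular involution $\iota$ of $\bF$. We define $\iota^*$ to be the closure of its graph. This correspondence is symmetric and fixes classes pulled back from $\bB$. If no plane of $X$ contains $L$, then $Q(B)$ avoids the zero section and $\iota^*$ acts on $H^*(F_L)$ by the usual pull-back.

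\begin{lem}\label{lem:rel}
The following identities of correspondences hold:
\begin{enumerate}
\item[(a)] $\iota^*\iota^*=1$,
\item[(b)] $\Phi\Psi=\iota^*-1$,
\item[(c)] $(1+\iota^*)\Phi=\pi^*\phi_*$,
\item[(d)] $\Psi\Phi=-2+\phi^*\phi_*\circ h+(h+t)\circ\phi^*\phi_*$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three are identities between cycles of top dimension, on $\bF\times_\bB\bF$ of dimension five and on $\bY\times_\bB\bF$ of dimension six. The parts lying over forms of rank at most one have dimension at most four. So it suffices to compare coefficients over a small disc meeting the rank two stratum transversally in one point. There, $\bF$ consists of two points exchanged by $\iota$, and $\bY$ is a smooth surface with singular fibre $\ell+\ell'$. As $\ell^2=\ell'^2=-1$ and $(\ell.\ell')=1$, we obtain (a), (b) and (c).

The scheme $\bY\times_\bB\bY$ is an integral local complete intersection of dimension eight, and its class is $\phi^*\phi_*$. Evaluating the polar form on the two points gives a section of a line bundle of class $h_1+h_2+t$. It vanishes to order two along the diagonal, as one sees on a smooth conic. For two distinct points, it vanishes exactly when the line through them lies in the conic. Here the multiplicity is one, because the three conditions on the quadratic form are linearly independent. This second component is the birational image of $\bL\times_\bF\bL$, so its class is $\Psi\Phi$. This proves (d).
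\end{proof}

\subsection{} We first prove the theorem for the conic fibration.

\begin{prop}\label{prop:Y}
The map $\Phi$ induces an isomorphism
$$\ker\big(\phi_*\colon H^n(Y)\to H^{n-2}(B)\big)\big/\phi^*H^n(B)\xrightarrow{\ \sim\ }H^{n-2}(F_L)^-$$
which multiplies the intersection form by $-2$.
\end{prop}

\begin{proof}
The map $\pi^*$ is injective on $H^{n-2}(B)$ by Proposition \ref{prop:Lef} (i). So by (c), a class $\Phi\beta$ is anti-invariant if and only if $\phi_*\beta=0$. If $\gamma$ is anti-invariant, then $-2\gamma=\Phi\Psi\gamma$ by (b). By Proposition \ref{prop:Lef} (ii), $\gamma$ itself is in the image of $\Phi$, and the kernel is as stated. Finally, if $\phi_*\alpha=\phi_*\beta=0$, then (d) and adjunction give
$(\Phi\alpha.\Phi\beta)=(\Psi\Phi\alpha.\beta)=-2(\alpha.\beta)$.
\end{proof}

\subsection{} It remains to compare $Y$ with $X$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
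The map $\tau$ is an isomorphism outside
$$Y_0:=\tau^{-1}(L)=\Big\{\sum\nolimits_{i,j\leq1}Q_{ij}(y)x_ix_j=0\Big\}\subset L\times B.$$
The complement of $Y_0$ in $L\times B$ is an $\mathbb A^{n-1}$-bundle over the possibly empty open set $L\cap X_{\rm sm}$. Its compactly supported cohomology vanishes in degrees below $2n-2$. It also vanishes in degree $2n-2$, unless $L\subset X_{\rm sm}$, in which case $Y_0$ is a $\PP^{n-2}$-bundle over $L$. In either case $H^k(L\times B)\simeq H^k(Y_0)$ for $k\leq n$.

In particular, $H^k(Y)\to H^k(Y_0)$ is surjective for $k\leq n$. As $n\geq3$, we also have $H^n(Y,Y_0)\simeq H^n(X,L)\simeq H^n(X)$. This yields an exact sequence
$$0\to H^n(X)\xrightarrow{\ \tau^*\ }H^n(Y)\to H^n(L\times B)\to0.$$
Since $\tau_*[Y]=[X]$, the map $\tau^*$ preserves the intersection forms. For odd $n$ it is bijective, and Proposition \ref{prop:Y} gives the asserted isomorphism.

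Let $n=2m$ and put $\varepsilon=(h-t)ht^{m-2}$. This class restricts to $-ht^{m-1}$ on $L\times B$, so
$$H^n(Y)=H^n(X)\oplus\ZZ\varepsilon\oplus\ZZ t^m.$$
On $P$ we have $t^n=0$, $h^2(h-t)=0$ and $h^2t^{n-1}=1$. Together with $[Y]=2h+t$ this gives
$$(\varepsilon.\varepsilon)=(t^m.t^m)=0,\qquad(\varepsilon.t^m)=1.$$
A class $\alpha\in H^n(X)$ comes from $H^n_c(Y\setminus Y_0)$, and the exceptional class $h-t$ vanishes on $Y\setminus Y_0$. Hence $\alpha\cdot(h-t)=0$, so that $(\alpha.\varepsilon)=0$ and $(\alpha.t^m)=(\alpha.h^m)$.

By adjunction $\phi_*\beta=(\beta.t^m)\,t^{m-1}$. Therefore
$$\alpha\mapsto\alpha-(\alpha.h^m)\,\varepsilon$$
is a bijection from $H^n(X)$ onto $\ker(\phi_*)/\ZZ t^m$ which preserves the forms. We compose it with the isomorphism of Proposition \ref{prop:Y} and use $\Phi(\varepsilon)=(g-t)t^{m-2}$ to obtain $\Theta$.

For both parities, the formula shows that $\Theta\colon H^n(X)(1)\to H^{n-2}(F_L)$ is a morphism of mixed Hodge structures. So its image $H^{n-2}(F_L)^-$ is a mixed Hodge substructure, and $\Theta$ is an isomorphism onto it.
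\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
(i) We have $\Theta(h^2)=g-3(g-t)=3t-2g$. Anti-invariant classes are orthogonal to $t$, hence
$$(\alpha.h^2)=-\tfrac12(\Theta\alpha.3t-2g)=(\Theta\alpha.g).$$
So $\Theta$ matches the primitive parts, and on them it equals $\Phi$. It remains to recall that $H^4(X,\ZZ)\simeq{\rm I}_{21,2}$.

(ii) By (i) and Voisin's Torelli theorem \cite{V1}, it suffices to show that a Hodge isometry $H^4(X')\simeq H^4(X)$ maps $h'^2$ to $\pm h^2$. Let $v$ be the image. Both $v$ and $h^2$ are characteristic vectors of square three, because the primitive lattices are even. Thus $w_\pm=(h^2\pm v)/2$ are orthogonal integral Hodge classes with sum $h^2$. The form is positive definite on Hodge classes. If both were non-zero, they would span a lattice of discriminant two containing $h^2$. This is impossible on a smooth cubic fourfold \cite[Thm.\ 1.0.1]{Has}.
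\end{proof}

\section{A Torelli theorem for the line}\label{sec:Tor}

Now $X$ is a smooth cubic fourfold. The Fano variety $F(X)$ is a simply connected fourfold with a symplectic form $\sigma$, see \cite{BD}. Let $\kq$ be its universal quotient bundle, so ${\rm c}_1(\kq)=g$. The Gauss map
$$V/W\to S^2W^*,\qquad y\mapsto\sum\nolimits_{i,j\leq1}Q_{ij}(y)x_ix_j,$$
has rank three or two, and $L$ is accordingly of the first or second type. The lines of the second type form a set of dimension at most two \cite[Cor.\ 7.6]{CG}.

By Section \ref{sec:smooth}, the surfaces $F_L$ form a flat family over $F(X)$. Let $F(X)^\circ$ be the dense open set over which it is smooth \cite{V1}. There the canonical class is $t$, and $t^2=10$, $\chi(\ko_{F_L})=6$, see \cite[Sec.\ 1]{Hu}.

We shall prove that any four-dimensional correspondence between lines with the same periods extends to an \'etale correspondence of $F(X)$. This requires control of the period map in codimension one.

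\subsection{}\label{sec:local} Condition (\ref{eq:bpf}) determines the local structure at a point of $D_L$.

In corank one, $D_L$ is smooth and $F_L\to D_L$ is \'etale.

In corank two, a base point free pencil of binary quadrics is spanned by two squares. So there are local coordinates $a,c,z$ on $B$ with
$$Q=w^2-au^2-2buv-cv^2,$$
where either $b=z$ or $b$ vanishes to order at least two. Writing lines as $w=\xi u+\eta v$, we find
\begin{equation}\label{eq:local}
D_L\colon\ ac=b^2,\qquad F_L\colon\ \xi\eta=b(\xi^2,\eta^2,z),\qquad\iota(\xi,\eta,z)=(-\xi,-\eta,z).
\end{equation}
The surface $F_L$ is smooth at this point exactly in the first case, and then $D_L$ has a node.

In corank three, the tangent cone of $D_L$ is the cone over the discriminant of a base point free net of conics. The total space of such a net is smooth, so the same normal forms show that this plane cubic has at most nodes. Here $F_L$ is connected and has a dual plane as one of several components, so it is singular.

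Thus, for $L\in F(X)^\circ$, the quintic $D_L$ is nodal and $t$ is ample. For every $L$, each tangent cone of $D_L$ is a plane, a quadric of rank at least two, or a cone over a cubic with at most nodes. By semicontinuity of log canonical thresholds, the pair $(B,D_L)$ is always log canonical.

\begin{lem}\label{lem:degree}
Let $C$ be a smooth projective curve and $j\colon C\to F(X)$ a morphism such that the general $D_{j(x)}$ has only rational double points. Then $\deg j^*g$ depends only on the holomorphic bundle with fibres $H^0(\omega_{D_{j(x)}})$ and its Hodge metric, restricted to any dense Zariski open subset of $C$.
\end{lem}

\begin{proof}
Let $\rho\colon\kd\to C$ be the family of quintics. On $\PP(j^*\kq)$ we have ${\rm c}_1(\ke^*)=g+t$, so $\kd$ has class $2(g+t)+3t$. The relative canonical class of $\PP(j^*\kq)$ is $-4t-g$. Hence $\rho_*\omega_{\kd/C}\simeq j^*(\kq^*\otimes\det\kq)$, which has degree $3\deg j^*g$.

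The hypersurface $\kd$ is normal, since all fibres are reduced and the general one is normal. By inversion of adjunction \cite{Ka}, the pair $(\kd,\rho^{-1}(x))$ is log canonical near $\rho^{-1}(x)$ for every $x$. The fibres are Cartier divisors and the general fibre is canonical, so $\kd$ has canonical singularities. Therefore a section of $\rho_*\omega_\kd=\rho_*\omega_{\kd/C}\otimes\omega_C$ over a punctured disc extends across the origin if and only if it is square integrable near the origin. So the metric determines the bundle on all of $C$.
\end{proof}

\subsection{} The first half of the next proof is a case of the infinitesimal Torelli theorem for nodal surfaces \cite{Zh}.

\begin{lem}\label{lem:inf}
The local period map of $H^2(F_L)$ is an immersion at every $L\in F(X)^\circ$.
\end{lem}

\begin{proof}
Put $D=D_L$ and $S=\CC[y_1,\dots,y_4]$. Let $J\subset I\subset S$ be the Jacobian ideal of $d=\det Q$ and the ideal of $2\times2$ minors of $Q$. Both define the reduced scheme of nodes.

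As $I$ has codimension three, J\'ozefiak's complex \cite{Jo} is a free resolution of $S/I$ of length three. In particular, $I$ is saturated. Exactness also says that a symmetric matrix $\dot Q$ with ${\rm tr}({\rm adj}(Q)\dot Q)=0$ has the form $QM+M^{\rm t}Q$.

For a quintic surface with isolated singularities, the graded module $H^0_{\mathfrak m}(S/J)$ is self-dual, with degree $k$ dual to degree $12-k$, see \cite[Thm.\ 3.4]{Se} or \cite{SW}. Here this module is $I/J$. Since $I$ is generated in degrees at most four, $S_1I_6=I_7$. Dually,
\begin{equation}\label{eq:socle}
(I/J)_5\to{\rm Hom}(S_1,(I/J)_6)\ \text{ is injective.}
\end{equation}

Let $v\in T_LF(X)$ be killed by the differential of the period map, and lift it to $\theta\in\mathfrak{gl}(V)$. Moving $L$ by $v$ amounts to fixing $L$ and deforming $f$ by $\theta f$. This deforms $Q$ by some $\dot Q$, and $d$ by $\dot d={\rm tr}({\rm adj}(Q)\dot Q)\in I_5$. The sequence
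$$0\to\kt_D\to\kt_B|_D\to I\cdot\ko_D(5)\to0$$
and the Euler sequence give injections $(I/J)_{5+k}\to H^1(\kt_D(k))$, compatible with multiplication. The sheaf $\kt_D$ is the invariant summand of $\pi_*\kt_{F_L}$, and the Kodaira--Spencer class of $v$ is the image of $\dot d$. On $S_1\subset H^0(\omega_{F_L})$, the differential of the period map is multiplication by this class, with values in
$$H^1(\kt_D(1))\subset H^1(\kt_{F_L}\otimes\omega_{F_L})=H^{1,1}(F_L).$$
By (\ref{eq:socle}), $\dot d\in J_5$.

After correcting $\theta$ by a linear vector field in the variables $y$, we may assume $\dot d=0$. Then $\dot Q=QM+M^{\rm t}Q$, and by homogeneity we may take $M\in{\rm End}(\ke)$. Such an $M$ adds linear forms in $x_0,x_1,y$ to $x_0$ and $x_1$, and it rescales $x_2$. The rescaling changes $f$ by a multiple of $(2-x_0\partial_{x_0}-x_1\partial_{x_1})f$. By Euler's formula, $\theta f=\theta'f$ for some $\theta'\in\mathfrak{gl}(V)$ preserving $W$. The partial derivatives of $f$ form a regular sequence of quadrics and so have no linear syzygy. Hence $\theta=\theta'$ and $v=0$.
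\end{proof}

\subsection{} The following fact will distinguish smooth surfaces from nodal ones.

\begin{lem}\label{lem:root}
Let $L\in F(X)^\circ$ be of the first type. There is no $\iota$-invariant divisor class $\delta$ on $F_L$ with $\delta^2=-2$ and $(\delta.t)=0$.
\end{lem}

\begin{proof}
The lines through the points of $L$ form a pencil of curves of class $g-t$, given by $W\otimes\ko\to\ke/\ks$. Its base scheme is the projectivized kernel of the Gauss map, which is a reduced point. So a general member $C$ is smooth and nef with $C^2=1$, and hence connected. Put $C'=\iota(C)$. Lemma \ref{lem:rel} (c), applied to $\varepsilon$, gives $C+C'=t$. Thus $(C.t)=5$, both curves have genus four, and $(\delta.C)=(\delta.C')=0$.

As $t$ is ample, $h^0(\pm\delta)=0$. Riemann--Roch gives $h^0(t-\delta)\geq\chi(\delta)=5$. On the other hand,
$$h^0(t-\delta)\leq h^0(-\delta)+h^0\big((C'-\delta)|_{C'}\big)+h^0\big((t-\delta)|_C\big)\leq0+1+3$$
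by Clifford's theorem, since the two restrictions have degrees one and five. This is a contradiction.
\end{proof}

\subsection{} Next we describe the degenerations in codimension one. The argument uses Voisin's self-map of $F(X)$, see \cite{V2,Am}. For a general cubic, the singularities of the corresponding quintics were determined in \cite[Thm.\ 2.8]{GG}.

\begin{lem}\label{lem:node}
Let $L$ be a general point of a prime divisor of $F(X)$ which is disjoint from $F(X)^\circ$, and let $r$ be a local equation of this divisor. At each singular point of $F_L$, the family of surfaces has the local equation $\xi\eta=z^2-r$. The vanishing cycles are $\iota$-invariant, and $D_L$ has only rational double points.
\end{lem}

\begin{proof}
We use Mumford's principle \cite[Prop.\ 22.24]{V3}: if morphisms $j_i$ from a smooth variety to $F(X)$ have constant sum $\sum m_i[j_i(x)]\in\CH_1(X)$, then $\sum m_ij_i^*\sigma=0$.

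Let $N\subset F(X)$ be the closed set of lines $L$ lying in a plane $\Pi$ with $X\cap\Pi=3L$ or $\Pi\subset X$. They satisfy $3[L]=h^3$, so $N$ is isotropic and $\dim N\leq2$. Let $R$ be the scheme of triples $(\Pi,L,L')$ with $L\neq L'$ and $X\cap\Pi=L+2L'$. Let $\mu,\nu\colon R\to F(X)$ be given by $L$ and $L'$. Both maps are proper over $F(X)\setminus N$.

We claim that $R$ is smooth of dimension four. The cubic forms $\ell\ell'^2$ on a plane form an orbit of codimension five, and $R\subset{\rm Gr}(3,V)$ is the locus where $f|_\Pi$ belongs to it. Transversality means that the partial derivatives of $f$, restricted to $\Pi$, generate all cubic forms on $\Pi$. These quadrics have no common zero, so they generate all cubics modulo $\ell'$. Their span contains $\ell'^2$, $\ell\ell'$ and a quadric not vanishing at $L\cap L'$. So they also generate all cubics divisible by $\ell'$, and the claim follows.

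Over $F(X)\setminus N$, the map $\nu$ identifies $R$ with the projectivized kernel of the Gauss map. It is an isomorphism over lines of the first type. Near a line of the second type, $R$ is given in $F(X)\times\PP^1$ by one equation $\lambda_0u_0+\lambda_1u_1=0$, where $u_0,u_1$ vanish at that line. Smoothness forces $du_0$ and $du_1$ to be independent. Thus $\nu$ is the blow-up of a smooth surface over $F(X)\setminus N$, and its Jacobian vanishes to order at most one there. As $\dim\nu^{-1}(N)\leq3$, the scheme $R$ is irreducible.

Mumford's principle gives $\mu^*\sigma=-2\nu^*\sigma$. So $\mu$ is generically finite and has the same ramification divisor as $\nu$. The lines in $\mu(\nu^{-1}N)$ also satisfy $3[L]=h^3$ and form a set of dimension at most two. Hence, outside a subset of codimension two in $F(X)$, the map $\mu$ is finite, and locally it is an isomorphism or a double cover branched along a smooth divisor.

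Now let $L$ be as in the statement. Then $L\notin N$, so all singular points of $F_L$ have corank two. The normal form (\ref{eq:local}) holds in the family, with $b$ depending on the line, and $R=\{a=c=b=0\}$. The singular points are those where $\partial_zb=0$, that is, where $\mu$ ramifies. There, $b|_{a=c=0}$ is a unit times $z^2-r$ after a change of $z$. The Morse lemma with parameters, applied to the variables $\xi,\eta$, gives the stated equation. It can be applied equivariantly, and then $\iota$ lies in the connected group $(\xi,\eta)\mapsto(\lambda\xi,\lambda^{-1}\eta)$. So $\iota$ fixes the vanishing cycle. Finally, the singularities $ac=b^2$ of $D_L$ are isolated and hence of type $A_k$.
\end{proof}

Let $L$ be a general point of any prime divisor in $F(X)$, and let $\Delta$ be a small polydisc around it. If $L\in F(X)^\circ$, put $\tilde\Delta=\Delta$. Otherwise let $\tilde\Delta\to\Delta$ be the double cover $s^2=r$. Over $\tilde\Delta$ the family has a simultaneous resolution \cite{At}. A marking then defines a period map $\wp$ from $\tilde\Delta$ to the period domain.

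\begin{prop}\label{prop:emb}
After shrinking $\Delta$, the map $\wp$ is an embedding.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inf}, we may assume $L\notin F(X)^\circ$. Along $s=0$ we have the period map of the minimal resolutions of the nodal surfaces $F_L$, which form an algebraic family over an open part of the divisor. Suppose it is not generically an immersion. Its fibres are germs of algebraic varieties \cite{CDK}, so it is locally constant along some algebraic curve. On this curve the monodromy is finite, and the hermitian bundle of Lemma \ref{lem:degree} becomes trivial on a finite cover. That lemma then gives a curve of degree zero in $F(X)$, which is absurd. So $\wp|_{s=0}$ is an immersion at our general point.

Let $\delta$ be a vanishing cycle. It is orthogonal to $H^{2,0}$ along $s=0$. As $\ko(t)$ is globally generated, there is a relative two-form $\omega$ not vanishing at the corresponding node. Near the node it is a unit times $d\xi\wedge dz/\xi$ on $\xi\eta=z^2-s^2$. Hence
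$$\int_\delta\omega=\kappa s+O(s^2)\quad\text{with }\kappa\neq0.$$
So $d\wp(\partial_s)$ does not lie in the image of the tangent space of $\{s=0\}$.
\end{proof}

\subsection{} We can now conclude.

\begin{proof}[Proof of Theorem \ref{thm:Torelli}]
One implication is clear. For the other, Corollary \ref{cor:four} allows us to assume $X'=X$. Consider the triples $(L_1,L_2,\psi)$, where $L_i\in F(X)^\circ$ and $\psi\colon H^2(F_{L_1})\simeq H^2(F_{L_2})$ is a Hodge isometry respecting $\iota^*$ and $t$. These $\psi$ are Hodge classes of fixed norm in a polarized variation of Hodge structures. By \cite[Thm.\ 1.1]{CDK}, the triples form an algebraic variety which is finite over $F(X)^\circ\times F(X)^\circ$. By Lemma \ref{lem:inf}, both projections to $F(X)^\circ$ have finite fibres.

A generic $L_1$ lies only under components of dimension four. Fix such a component. Let $Z$ be the normalization of the closure of its image in $F(X)\times F(X)$, with projections $p_1,p_2$. It suffices to show that $Z$ is the graph of an automorphism coming from $X$.

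\smallskip
\emph{Step 1: $p_1$ and $p_2$ are finite.} Recall that $H^{2,0}(F_L)^+=H^0(\omega_{D_L})$. By Lemma \ref{lem:degree}, the classes $p_1^*g$ and $p_2^*g$ have the same degree on every curve meeting the part of $Z$ over $F(X)^\circ\times F(X)^\circ$. On a resolution of $Z$ such curves span the space of numerical curve classes. So $p_1^*g\equiv p_2^*g$. The sum of the two classes is ample on $Z$, hence each of them is.

\smallskip
\emph{Step 2: $p_1$ and $p_2$ are unramified in codimension one.} Let $x$ be a general point of a prime divisor of $Z$. By Step 1, each $L_i=p_i(x)$ is a general point of a prime divisor. In particular, it is of the first type. Let $\wp_i$ be the embedding of $\tilde\Delta_i$ given by Proposition \ref{prop:emb}.

Pass to a suitable cyclic cover of a small polydisc around $x$, branched along the divisor. Then $\psi$ becomes single valued off the divisor, and $p_i$ lifts to a map $\tilde p_i$ with values in $\tilde\Delta_i$. For markings related by $\psi$ we have $\wp_1\tilde p_1=\wp_2\tilde p_2$. The $\tilde p_i$ are open and the $\wp_i$ are embeddings. So there is an isomorphism of germs $\chi\colon\tilde\Delta_1\simeq\tilde\Delta_2$ with $\wp_2\chi=\wp_1$ and $\tilde p_2=\chi\tilde p_1$.

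We claim that $\chi$ descends to $\Delta_1\simeq\Delta_2$. This is clear if both lines are in $F(X)^\circ$. If one of them is not, its period point carries an invariant $(1,1)$-class of square $-2$ orthogonal to $t$, namely a vanishing cycle. By Lemma \ref{lem:root}, the other line is not in $F(X)^\circ$ either. Identify the two germs by $\chi$. The two covering involutions fix the same smooth divisor pointwise. Through monodromy, both are induced by lattice isometries fixing $t$ and the central Hodge structure. Such isometries form a finite group, so the involutions generate a finite group. A finite group of automorphisms of a smooth germ which fixes a divisor pointwise is cyclic. Hence the two involutions agree, which proves the claim.

Thus $p_2=\chi p_1$ near $x$. Since $(p_1,p_2)$ is generically injective, so is $p_1$ near $x$. Being finite, $p_1$ is a local isomorphism at $x$, and so is $p_2$.

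\smallskip
\emph{Step 3.} By purity of the branch locus, $p_1$ and $p_2$ are \'etale. As $F(X)$ is simply connected, they are isomorphisms. By Step 1, the automorphism $p_2p_1^{-1}$ preserves the Pl\"ucker polarization. It is therefore induced by an automorphism of $X$, see \cite[Prop.\ 4]{Ch}.
\end{proof}

\section{Chow groups}\label{sec:Chow}

\subsection{} Let $X$ be smooth. By the blow-up formula, $\CH_k(Y)_{\rm hom}=\CH_k(X)_{\rm hom}$. Both $\phi_*$ and $\phi_*\circ h$ vanish on this group, because $\CH_*(B)_{\rm hom}=0$. By Lemma \ref{lem:rel}, the correspondences $\Phi$ and $\Psi$ restrict to maps
$$\CH_k(X)_{\rm hom}\xrightarrow{\ \Phi\ }\CH_{k-1}(F_L)^-_{\rm hom}\xrightarrow{\ \Psi\ }\CH_k(X)_{\rm hom},$$
and both $\Psi\Phi$ and $\Phi\Psi$ are multiplication by $-2$. This proves the first part of Theorem \ref{thm:Chow}.

\subsection{} Let $n=4$ and $k=1$. The group $\CH_1(X)_{\rm hom}$ is divisible, see \cite[Sec.\ 4.3]{Hu}, so $\Psi$ is surjective. For injectivity it suffices to show that $\CH_0(F_L)$ has no two-torsion. The two-torsion is a quotient of the higher Chow group $\CH^2(F_L,1;\ZZ/2\ZZ)$. For a projective scheme of pure dimension two, singular or not, Suslin's theorem \cite[Thm.\ 4.2]{Su} identifies this group with the dual of $H^1(F_L,\ZZ/2\ZZ)$. The latter vanishes by Proposition \ref{prop:Lef} (i). This completes the proof of Theorem \ref{thm:Chow}.\qed

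\end{document}
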